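\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\MoM}{\mathrm{MoM}}

\title{\large\bf A SHORT PROOF OF THE MOMENT ASYMPTOTICS FOR THE
C$\beta$E PARTITION FUNCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Assiotis' theorem on the growth of the integer moments
of the partition function of the C$\beta$E field, including his formula for the
leading coefficient as an integral over interlacing arrays. One argument covers
every supercritical $\beta$. The main observation is that a power of a Jack
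branching weight is comparable to the branching weight at another value of
$\beta$. An upper bound of the right order therefore already forces convergence.
\end{abstract}

\section{Introduction}

\subsection{The main result}

Write $\T$ for the unit circle and $du$ for its uniform probability measure. For
$\beta>0$, the $C\beta E_N$ ensemble is the law of a random point
$(z_1,\dots,z_N)\in\T^N$ whose density is proportional to
$\prod_{j<l}|z_j-z_l|^\beta$. Its characteristic polynomial is
$\Psi_N(u)=\prod_{j=1}^N(1-uz_j)$, and the partition function of the field
$\log|\Psi_N|$ is $\int_\T|\Psi_N(u)|^{2q}du$. For positive integers $k,q$ we
study the moments
\[
\MoM_N^{(\beta)}(k;q)=\E\left[\left(\int_\T|\Psi_N(u)|^{2q}\,du\right)^{k}\right].
\]
Throughout, $\delta=2/\beta$ and $n=kq$.

\begin{thm}\label{main}
Let $k,q\in\mathbb N$ and $\beta>0$. If $k\ge2$, suppose that $\beta<2kq^2$. Then
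\begin{equation}\label{limit}
\lim_{N\to\infty}
\frac{\MoM_N^{(\beta)}(k;q)}{N^{\frac2\beta(kq)^2-(k-1)}}
=\mathfrak c^{(\beta)}(k;q)\in(0,\infty),
\end{equation}
where $\mathfrak c^{(\beta)}(k;q)$ is the integral \eqref{coefficient} over
constrained interlacing arrays.
\end{thm}

This contains Theorem 1.1 of Assiotis \cite{A}, with the same coefficient. That
theorem treats $k=1$, then $k=2$ with $\beta<4q^2$, and $k\ge3$ with $\beta\le2$.

Consider the set of parameters at which the moments are at most of the expected
order:
\[
\mathcal B(k;q)=\Big\{\beta>0:\ \sup_{N\ge1}\,
N^{-\frac2\beta(kq)^2+k-1}\,\MoM_N^{(\beta)}(k;q)<\infty\Big\}.
\]
Theorem \ref{main} follows at once from the next two statements, which are proved
in Sections \ref{sec:conv} and \ref{sec:bound}.

\begin{prop}\label{conv}
At every interior point $\beta$ of $\mathcal B(k;q)$, \eqref{limit} holds.
\end{prop}

\begin{prop}\label{bound}
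We have $\mathcal B(1;q)=(0,\infty)$, and $(0,2kq^2)\subset\mathcal B(k;q)$ for
$k\ge2$.
\end{prop}

The only facts about the ensemble that we quote are three textbook properties of
Jack polynomials and the Killip--Nenciu recursion. They are stated in full where
they are needed.

\subsection{What the Gaussian log-correlated picture predicts}

This subsection is motivation only. If $\log|\Psi_N|$ were a Gaussian field with
covariance $\beta^{-1}\log\min(N,|u-v|^{-1})$, then
$\E\prod_{a=1}^k|\Psi_N(u_a)|^{2q}$ would equal
$\prod_{a,b=1}^k\min(N,|u_a-u_b|^{-1})^{\delta q^2}$. For $\beta<2kq^2$, the
integral of this product over $\T^k$ is dominated by configurations of diameter
about $1/N$. They have volume of order $N^{-(k-1)}$, and on them the product is
of order $N^{\delta n^2}$. This explains the exponent in \eqref{limit}, although
not the coefficient; see \cite{FK,KW}. Lemma \ref{joint} shows that the
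prediction is a true upper bound, and Proposition \ref{conv} needs nothing more.

\subsection{History and comparison with earlier proofs}

The case $k=1$ goes back to Keating and Snaith \cite{KS}. For $\beta=2$, Claeys
and Krasovsky \cite{CK} treated $k=2$, and Bailey and Keating \cite{BK} treated
all integers $k,q$. Assiotis and Keating \cite{AK}, building on \cite{BG}, then
identified the coefficient as a volume by counting lattice points.

For general $\beta$, Assiotis \cite{A} used an identity of Matsumoto \cite{Mat}
to write the moments as weighted lattice sums, and viewed these as Riemann sums.
Section \ref{sec:finite} is a condensed derivation of that formula, and its ideas
belong to those two papers. Most of the work in \cite{A} goes into showing that
the limiting integral is finite, case by case. It uses a pointwise bound on the
weight for $\beta\le2$, the orbital beta and Selberg integrals for $k=1$, and the
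orbital beta integral followed by power counting at the singularities for $k=2$.
Forrester \cite{For} revisits $k=2$ through a duality formula.

Assiotis and Najnudel \cite{AN} proved that the limit exists for all
$k\in\mathbb N$ and real $q>0$ with $\beta<2kq^2$, and expressed it through the
Hua--Pickrell stochastic zeta function. So the range of $\beta$ in Theorem
\ref{main} is not new. Their proof combines a convergence theorem for the
circular Jacobi characteristic polynomial with a joint moment bound, whose
lengthy proof is the technical core of their paper. Lemma \ref{joint} is the case
of that bound with equal integer exponents. For $\beta=2$ the bound is due to Fahs
\cite{Fahs}, and Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} also prove
it for general $\beta$. We derive it from a single summation by parts. Summing by
parts against a rotating Pr\"ufer phase is a classical device \cite{KLS,Kil}, and
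oscillatory correction terms play a related role in \cite{CMNN}.

The step that we believe to be new is Proposition \ref{conv}, where uniform
integrability comes from moving $\beta$ slightly. With it, no singularity of the
weight has to be examined, no multiple integral has to be evaluated, and the cases
merge into one. It also justifies the limit of the Riemann sums for $\beta>2$.
There the integrand is unbounded, so finiteness of the integral alone would not
be enough.

\section{A lattice sum for the moments at finite $N$}\label{sec:finite}

For $\mu\in\R^m$ and $\lambda\in\R^{m+1}$, the notation $\mu\prec\lambda$ means
$\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_m\ge\lambda_{m+1}$, and $|\lambda|$
is the sum of the entries of $\lambda$. Partitions are padded with zeros when
necessary, $\lambda'$ is the conjugate of $\lambda$, and $(N^n)$ has $n$ parts
equal to $N$. Let $P_\lambda(\,\cdot\,;\delta)$ be the monic Jack polynomial,
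written $P_\lambda^{(1/\delta)}$ in \cite{Mac}. We use the following facts
\cite[Chapter VI, Sections 5--7 and 10]{Mac}. For the form of the third, see
\cite[Section 2.3]{OO}.

\begin{itemize}
\item[(J1)] \emph{Dual Cauchy identity.} Summing over partitions with at most $r$
parts, each at most $N$,
\[
\prod_{i=1}^r\prod_{j=1}^N(1+v_iz_j)
=\sum_\lambda P_\lambda(v_1,\dots,v_r;\delta)\,
P_{\lambda'}(z_1,\dots,z_N;1/\delta).
\]

\item[(J2)] \emph{Orthogonality.} The polynomials $P_\nu(z_1,\dots,z_N;\beta/2)$,
for $\nu$ with at most $N$ parts, are orthogonal under $C\beta E_N$. The one with
$\nu=(n^N)$ is $(z_1\cdots z_N)^n$.

\item[(J3)] \emph{Branching rule.} Summing over integer arrays
$\lambda^{(1)}\prec\dots\prec\lambda^{(r)}=\lambda$, with $|\lambda^{(0)}|=0$,
\[
P_\lambda(v_1,\dots,v_r;\delta)
=\sum\ \prod_{m=1}^{r-1}\psi_{\lambda^{(m+1)}/\lambda^{(m)}}
\prod_{m=1}^{r}v_m^{|\lambda^{(m)}|-|\lambda^{(m-1)}|}.
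\]
Here, for $\mu\in\Z^m$ and $\mu\prec\lambda$,
\begin{equation}\label{psi}
\psi_{\lambda/\mu}=\prod_{1\le i\le j\le m}
\frac{g_{j-i}(\mu_i-\lambda_{j+1})\,g_{j-i}(\lambda_i-\mu_j)}
{g_{j-i}(\lambda_i-\lambda_{j+1})\,g_{j-i}(\mu_i-\mu_j)},
\qquad
g_s(\ell)=\frac{\Gamma(\ell+s\delta+\delta)}{\Gamma(\ell+s\delta+1)}.
\end{equation}
\end{itemize}

\begin{defn}
Let $\K$ be the set of real arrays $x=(x^{(1)}\prec\dots\prec x^{(2n)})$ with top
row $x^{(2n)}=(1^n,0^n)$ and with $|x^{(2aq)}|=aq$ for $a=1,\dots,k-1$.
\end{defn}

Interlacing forces $x^{(m)}_i=1$ for $i\le m-n$ and $x_i^{(m)}=0$ for $i>n$. We
call the other entries \emph{active}. Their indices in row $m$ form the set
\[
R_m=\{i:\ \max(0,m-n)<i\le\min(m,n)\},
\]
and there are $n^2$ of them in all. Each sum constraint eliminates one active
entry from its own row, and we take the remaining $D=n^2-(k-1)$ as coordinates.
Then $\K$ is a closed convex polytope in $[0,1]^D$. The points of $N\K\cap\Z^D$
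are exactly the integer arrays with top row $(N^n,0^n)$ and
$|\lambda^{(2aq)}|=Naq$ for $a=1,\dots,k-1$.

For each $m<2n$ and each pair $i\le j$ in $R_m$, consider the following
differences, which we call \emph{gaps}:
\[
\begin{array}{lll}
x_i^{(m)}-x_{j+1}^{(m+1)}, & x_i^{(m+1)}-x_j^{(m)}, & \text{with sign }+1,\\[3pt]
x_i^{(m+1)}-x_{j+1}^{(m+1)}, & x_i^{(m)}-x_j^{(m)}\ \ (\text{only if }i<j),
& \text{with sign }-1.
\end{array}
\]
Index the whole list by $e$. Write $L_e$ for the gap, $\epsilon_e$ for its sign
and $s_e$ for $j-i$. The list does not depend on $N$ or $\beta$. The signs add up
to $0$ for a pair $i<j$ and to $1$ for a pair $i=j$, so
\begin{equation}\label{degree}
\sum_e\epsilon_e=n^2.
\end{equation}

\begin{prop}[\cite{A}]\label{formula}
For all $\beta>0$ and $N,k,q\in\mathbb N$,
\[
\MoM_N^{(\beta)}(k;q)=\sum_{\Lambda\in N\K\cap\Z^D}w_\delta(\Lambda),
\qquad
w_\delta(\Lambda)=\Gamma(\delta)^{-n^2}\prod_e
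g_{s_e}\big(L_e(\Lambda)\big)^{\epsilon_e}.
\]
\end{prop}

\begin{proof}
Multiply (J1), with $r=2n$, by $(z_1\cdots z_N)^{-n}$ and take expectations. By
(J2), only $\lambda=(N^n)$ contributes, and we obtain Matsumoto's identity
\[
\E\Big[\prod_{j=1}^Nz_j^{-n}\prod_{i=1}^{2n}(1+v_iz_j)\Big]
=P_{(N^n)}(v_1,\dots,v_{2n};\delta).
\]
Let $v$ consist of $u_1,\dots,u_k\in\T$, each repeated $2q$ times in turn. Since
$|1+uz|^2=(1+uz)^2/(uz)$ for $u,z\in\T$, the identity becomes
\[
\E\prod_{a=1}^k|\Psi_N(-u_a)|^{2q}=(u_1\cdots u_k)^{-Nq}P_{(N^n)}(v;\delta).
\]
Integrating over $\T^k$ shows that $\MoM_N^{(\beta)}(k;q)$ is the coefficient of
$(u_1\cdots u_k)^{Nq}$ in $P_{(N^n)}(v;\delta)$. By (J3), this coefficient is the
sum of $\prod_m\psi_{\lambda^{(m+1)}/\lambda^{(m)}}$ over $N\K\cap\Z^D$.

The $(i,j)$ factor of \eqref{psi} equals $1$ if $\mu_i=\lambda_i$ or
$\mu_j=\lambda_{j+1}$. At level $m$, the first equality holds when $i\le m-n$ and
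the second when $j>n$. So only pairs $i\le j$ in $R_m$ remain. Each of the $n^2$
pairs with $i=j$ has $g_0(0)=\Gamma(\delta)$ in its denominator, and all the other
terms correspond to the gaps listed above.
\end{proof}

\section{Passing to the limit}

\subsection{Proof of Proposition \ref{conv}}\label{sec:conv}

The gaps are non-negative on $\K$. With $dx$ denoting Lebesgue measure in the $D$
coordinates, define
\begin{equation}\label{coefficient}
\mathfrak c^{(\beta)}(k;q)=\int_\K f(x)\,dx,
\qquad
f(x)=\Gamma(\delta)^{-n^2}\prod_eL_e(x)^{\epsilon_e(\delta-1)}.
\end{equation}
Consider the array whose active entries are
$x_i^{(m)}=\frac12+\frac{m+1-2i}{2n}\in(0,1)$. Its $m$-th row has sum $m/2$, and
every interlacing inequality that involves an active entry is strict. It is
therefore an interior point of $\K$ at which all gaps are positive. The gaps are
affine and non-negative on $\K$, so they are positive throughout its interior. In
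particular $\mathfrak c^{(\beta)}(k;q)>0$.

\begin{proof}[Proof of Proposition \ref{conv}]
For $x\in\R^D$ set
\[
f_{N,\delta}(x)=N^{-(\delta-1)n^2}\,w_\delta(\lfloor Nx\rfloor)
\quad\text{if }\lfloor Nx\rfloor\in N\K,
\]
and $f_{N,\delta}(x)=0$ otherwise, where integer parts are taken in each
coordinate. These functions vanish outside $[0,2]^D$, and Proposition
\ref{formula} says that
\begin{equation}\label{integral}
\int_{\R^D}f_{N,\delta}(x)\,dx=N^{-\delta n^2+k-1}\,\MoM_N^{(\beta)}(k;q).
\end{equation}
By Stirling's formula, $g_s(\ell)\sim\ell^{\delta-1}$ as $\ell\to\infty$. We use
this twice.

First, if $x$ is interior to $\K$, then $\lfloor Nx\rfloor\in N\K$ for large $N$
and $L_e(\lfloor Nx\rfloor)\sim NL_e(x)\to\infty$. Together with \eqref{degree},
this gives $f_{N,\delta}(x)\to f(x)$. If $x\notin\K$, then $f_{N,\delta}(x)=0$
for large $N$. Hence $f_{N,\delta}\to f\mathbf 1_\K$ almost everywhere.

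Second, $g_s(\ell)/(1+\ell)^{\delta-1}$ is bounded above and below by positive
constants for $\ell\ge0$ and $0\le s<n$. So for every $\delta>0$, with constants
depending only on $\delta,k,q$,
\begin{equation}\label{power}
w_\delta(\Lambda)\asymp\Pi(\Lambda)^{\delta-1},
\qquad
\Pi(\Lambda)=\prod_e\big(1+L_e(\Lambda)\big)^{\epsilon_e}.
\end{equation}
The function $\Pi$ does not depend on $\delta$. Since $\beta$ is interior to
$\mathcal B(k;q)$, we may choose $p>1$ so close to $1$ that
\[
\delta'=1+p(\delta-1)
\]
is positive and $2/\delta'\in\mathcal B(k;q)$. Applying \eqref{power} at $\delta$
and at $\delta'$ gives
\[
(f_{N,\delta})^p\le Cf_{N,\delta'},
\]
with $C$ independent of $N$ and $x$. By \eqref{integral} at $\delta'$, the
integral of the right-hand side is bounded in $N$. Thus the functions
$f_{N,\delta}$ are bounded in $L^p([0,2]^D)$, and so they are uniformly
integrable. By Vitali's convergence theorem, $f$ is integrable on $\K$ and
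\eqref{integral} converges to $\int_\K f$.
\end{proof}

\subsection{Proof of Proposition \ref{bound}}\label{sec:bound}

We recall the theorem of Killip and Nenciu \cite[Theorem 1 and Proposition
B.2]{KN}. It is stated in this form in \cite[Section 1.2]{CN}, with indices
shifted by one. Take independent, rotation invariant complex random variables
$\eta,\alpha_1,\alpha_2,\dots$, where $|\eta|=1$ and $|\alpha_j|^2$ has the
$\mathrm{Beta}(1,j/\delta)$ law. Starting from $\Phi_0=\Phi_0^*=1$, put
\[
\Phi_j(u)=u\Phi_{j-1}(u)-\overline{\alpha_j}\,\Phi^*_{j-1}(u),
\qquad
\Phi^*_j(u)=\Phi^*_{j-1}(u)-\alpha_j u\Phi_{j-1}(u).
\]
Then the random polynomial $\Phi^*_{N-1}(u)-\eta u\Phi_{N-1}(u)$ has the same law
as $\Psi_N(u)$.

For $u\in\T$ let $B_j(u)=u\Phi_{j-1}(u)/\Phi^*_{j-1}(u)$, which is a function of
$\alpha_1,\dots,\alpha_{j-1}$. By induction, $\Phi^*_{j-1}(u)\neq0$,
$|B_j(u)|=1$, and
\begin{equation}\label{prufer}
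\Phi_j^*=(1-\alpha_jB_j)\,\Phi^*_{j-1},
\qquad
B_{j+1}=uB_j\,\frac{\overline{1-\alpha_jB_j}}{1-\alpha_jB_j}.
\end{equation}
In what follows, all constants depend only on $\beta,k,q$. The Beta law gives
\begin{equation}\label{moments}
\E|\alpha_j|^2=\frac{\delta}{j+\delta}=\frac\delta j+O(j^{-2}),
\qquad
\E|\alpha_j|^4=\frac{2\delta^2}{(j+\delta)(j+2\delta)}=O(j^{-2}).
\end{equation}

\begin{lem}\label{joint}
For $u_1,\dots,u_k\in\T$ put $A_{ab}=\min(N,|u_a-u_b|^{-1})$, so that $A_{aa}=N$.
Then
\[
\E\prod_{a=1}^k|\Psi_N(u_a)|^{2q}\le C\prod_{a,b=1}^kA_{ab}^{\delta q^2}.
\]
\end{lem}

\begin{proof}
Set
\[
W_j=\prod_{a=1}^k|\Phi^*_{j-1}(u_a)|^{2q},\qquad M_j=\E W_j,\qquad
c_j^{ab}=\frac{\E\big[W_jB_j(u_a)\overline{B_j(u_b)}\big]}{M_j}.
\]
Then $M_1=1$ and $|c_j^{ab}|\le1$. On $\T$ we have
$|\Phi^*_{N-1}-\eta u\Phi_{N-1}|\le2|\Phi^*_{N-1}|$, so it suffices to bound
$M_N$.

Write $\xi_a=1-\alpha_jB_j(u_a)$. By \eqref{prufer}, passing from $j$ to $j+1$
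multiplies $W_j$ by $F$, and multiplies $W_jB_j(u_a)\overline{B_j(u_b)}$ by
$u_a\overline{u_b}\,G$, where
\[
F=\prod_{h=1}^k|\xi_h|^{2q},\qquad
G=F\,\frac{\overline{\xi_a}\,\xi_b}{\xi_a\,\overline{\xi_b}}.
\]
Since $q$ is a positive integer, $F$ and $G$ are polynomials in
$\alpha_j,\overline{\alpha_j}$ with constant term $1$, bounded degree and bounded
coefficients. The coefficient of $|\alpha_j|^2$ in $F$ is
$q^2|\sum_aB_j(u_a)|^2$. Averaging over $\alpha_j$ removes every monomial other
than the powers of $|\alpha_j|^2$. So \eqref{moments} and $|\alpha_j|\le1$ yield
\begin{equation}\label{step}
\frac{M_{j+1}}{M_j}=1+\frac{\delta q^2}{j}\sum_{a,b}c_j^{ab}+O(j^{-2}),
\qquad
\frac{M_{j+1}}{M_j}\,c_{j+1}^{ab}=u_a\overline{u_b}\,c_j^{ab}+O(j^{-1}).
\end{equation}
Fix $a,b$ and write $c_j=c_j^{ab}$. The two relations together give
$c_{j+1}=u_a\overline{u_b}\,c_j+O(j^{-1})$, and hence
\begin{equation}\label{telescope}
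(u_a\overline{u_b}-1)\,\frac{c_j}{j}
=\frac{c_{j+1}}{j+1}-\frac{c_j}{j}+O(j^{-2}).
\end{equation}
Split the sum $\sum_{j<N}c_j/j$ at $J=\lceil A_{ab}\rceil$. Since $|c_j|\le1$ and
$A_{ab}\ge\frac12$, the part with $j<J$ has modulus at most $\log A_{ab}+O(1)$.
If $J=N$ there is nothing else. If $J<N$, then $J|u_a-u_b|\ge1$, and summing
\eqref{telescope} shows that the part with $J\le j<N$ is
$O\big(1/(J|u_a-u_b|)\big)=O(1)$. Finally, $\log t\le t-1$ and the first relation
in \eqref{step} give
\[
\log M_N\le\delta q^2\sum_{a,b}\sum_{j<N}\frac{c_j^{ab}}{j}+O(1)
\le\delta q^2\sum_{a,b}\log A_{ab}+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Let $\gamma=k\delta q^2$, so that $k\gamma=\delta n^2$. The inequality between
the arithmetic and geometric means gives
\[
\prod_{a,b}A_{ab}^{\delta q^2}
=\prod_{a=1}^k\Big(\prod_{b=1}^kA_{ab}^{\gamma}\Big)^{1/k}
\le\frac1k\sum_{a=1}^k\prod_{b=1}^kA_{ab}^\gamma.
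\]
Integrating Lemma \ref{joint} over $\T^k$, we get
\[
\MoM_N^{(\beta)}(k;q)\le
CN^\gamma\left(\int_\T\min\big(N,|1-u|^{-1}\big)^\gamma du\right)^{k-1}.
\]
For $k=1$ this is the required bound, for every $\beta$. For $k\ge2$, the
hypothesis $\beta<2kq^2$ says that $\gamma>1$. The integral is then
$O(N^{\gamma-1})$, so the right-hand side is $O(N^{k\gamma-(k-1)})$, as required.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{On the coefficient $\mathfrak c^{(\beta)}(k;q)$}

The integral \eqref{coefficient} is the one in \cite[Section 3.1]{A}, with the
variables relabelled. To see this, let $\tilde x^{(r)}$ list the $r$ active
entries of row $2n-r$, for $0\le r\le n$. Then $\K$ becomes the set, called
$\mathsf I_c(k;q)$ in \cite{A}, of arrays
\[
x^{(1)}\prec\dots\prec x^{(n)}=\tilde x^{(n)}\succ\dots\succ\tilde x^{(1)}
\]
with entries in $[0,1]$ and with $|x^{(2aq)}|=|\tilde x^{(2aq)}|=aq$ for
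$1\le a\le k/2$. Grouping the gaps according to $m$ gives
\[
f=\prod_{r=1}^{n-1}\phi\big(x^{(r)},x^{(r+1)}\big)
\prod_{r=0}^{n-1}\phi\big(\tilde x^{(r+1)},(1,\tilde x^{(r)},0)\big),
\]
where, for $y\in\R^r$ and $x\in\R^{r+1}$,
\[
\phi(y,x)=\frac1{\Gamma(\delta)^r}
\left(\frac{\prod_{i,j}|x_i-y_j|}
{\prod_{i<j}(x_i-x_j)\prod_{i<j}(y_i-y_j)}\right)^{\delta-1}.
\]
This is the integrand of \cite{A}.

For $k\ge2$, Proposition 1.3 of \cite{A}, which we have not used, states that the
integral diverges when $\beta\ge2kq^2$. Combined with Theorem \ref{main}, it
shows that the integral is finite exactly when $\beta<2kq^2$, as predicted there.

\end{document}
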